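# A short proof that long solenoids realize every degree of homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boroński, Gruenhage and Kozlowski proved that for every cardinal $\kappa\ge1$ some nonmetrizable solenoid over an ordered continuum has exactly $\kappa$ orbits under its homeomorphism group. We give a short, self-contained proof. One construction covers every $\kappa\ge3$, finite or infinite: a real interval followed by $\kappa-2$ long lines. We also give short proofs of their other two theorems and prove their conjecture on the orbits of their examples.

## 1. Introduction

An *ordered continuum* is a nondegenerate linearly ordered space that is compact and connected. Equivalently, its order is complete and dense. Let $\Lambda$ be one, with end points $a<b$. Let $\vec p=(p_1,p_2,\dots)$ be a sequence of positive integers, and put $k_1=1$ and $k_{n+1}=p_nk_n$. Laying $k_n$ copies of $\Lambda$ end to end in a circle gives
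$$\Sigma_n=(\Lambda\times\mathbb Z/k_n)\big/\big((b,i)\sim(a,i+1)\big).$$
Reduction modulo $k_n$ is a $p_n$-fold covering $\Sigma_{n+1}\to\Sigma_n$. The *solenoid* $S=S(\Lambda,\vec p)$ is the inverse limit of these coverings. It is a continuum, and its projections $\pi_n:S\to\Sigma_n$ are onto.

A space is *$1/\kappa$-homogeneous* if its homeomorphism group has exactly $\kappa$ orbits. A continuum is *indecomposable* if it is not the union of two proper subcontinua. It is *circle-like* if every open cover is refined by a finite circular chain of open sets covering it.

**Theorem** (Boroński–Gruenhage–Kozlowski [4]). *For every cardinal $\kappa\ge1$ there is an ordered continuum $\Lambda$ such that, for every $\vec p$, the space $S(\Lambda,\vec p)$ is a nonmetrizable, circle-like, $1/\kappa$-homogeneous continuum. It is indecomposable if infinitely many $p_n$ exceed $1$. For $\kappa>1$, $\Lambda$ is built from copies of the long line.*

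### Previous work

Metrizable indecomposable circle-like examples are known for $\kappa=1$ (the ordinary solenoids), for $\kappa=2$ [2, 10], for finite $\kappa>2$ [8, 3], and for $\kappa=\omega$ [3]. Boroński and Smith [5] later outlined nonmetrizable examples for finite $\kappa$ using pseudo-arcs. These are not of the form $S(\Lambda,\vec p)$.

The only proof of the Theorem that I know is the one in [4]. It compares small neighbourhoods of points by a local embedding lemma, and so it needs $\kappa$ different local structures.

- For finite $\kappa$, these come from a recursively defined sequence of compactified lexicographic products, analysed by induction through a hierarchy of point types.
- For infinite $\kappa$, they come from a different family of spaces and a non-embedding lemma for long lines of length $\omega_1\cdot\omega^\alpha$, proved by transfinite induction.
- For $\kappa=1$, the required ordered continuum is quoted from Hart and van Mill [7].

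### What is new

We distinguish points by their *position* instead of their local structure. A single short edge among long ones is topologically recognizable. Deleting its copies cuts the solenoid into arcs, and a homeomorphism between arcs is monotone. Counting orbits then amounts to counting the places in a row, up to reversal.

This replaces the local embedding lemma, both families of spaces, both inductions and the ordinal arithmetic by one short lemma (Lemma 3). We also prove the case $\kappa=1$ directly.

The whole proof is in Sections 2–4 and uses only textbook facts. Lemmas 1 and 2 and the easy case $\kappa=2$ follow [4]. Section 5 contains supplements, including a proof of the conjecture stated in [4, Section 3].

## 2. The solenoid as a mapping torus

We use the classical description of solenoids due to Vietoris [11] and van Dantzig [6]. Let $C=\varprojlim\mathbb Z/k_n$. This is a compact, metrizable, totally disconnected abelian group, with a distinguished element $1=(1,1,\dots)$.

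For $x\in\Lambda$ and $c=(c_n)\in C$, let $\langle x,c\rangle\in S$ be the point whose $n$th coordinate is the class of $(x,c_n)$. Every point of $S$ is uniquely of the form $\langle x,c\rangle$ with $x<b$, and
$$\langle b,c\rangle=\langle a,c+1\rangle. \tag{1}$$
The map $(x,c)\mapsto\langle x,c\rangle$ is continuous. By compactness, $S$ is therefore the quotient of $\Lambda\times C$ by (1).

For a subset or a point $X$ of $\Lambda$, write $\widehat X$ for the image of $X\times C$ in $S$. If $X\subset(a,b)$ is open, then $\widehat X$ is an open copy of $X\times C$. If $X$ is a proper closed subinterval, then $\widehat X$ is a closed copy of $X\times C$. In these cases we identify $\widehat X$ with $X\times C$.

**Lemma 1.** *If $h$ is an order automorphism of $\Lambda$, then $\langle x,c\rangle$ and $\langle h(x),d\rangle$ lie in the same orbit, for all $x,c,d$. In particular, $\widehat X$ lies in one orbit if $X$ is a point, or an open interval whose order automorphisms act transitively on it.*

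*Proof.* The map $\langle y,e\rangle\mapsto\langle h(y),e+d-c\rangle$ respects (1) and has an inverse of the same form. For the last assertion, extend automorphisms of $X$ by the identity. ∎

**Lemma 2.** *$S$ is circle-like. It is indecomposable if infinitely many $p_n$ exceed $1$.*

*Proof.* By compactness, any open cover of $S$ is refined by the pullback of an open cover $\mathcal V$ of some $\Sigma_n$. Cut $\Sigma_n$ into finitely many (at least four) consecutive closed arcs, each inside a member of $\mathcal V$. Enlarge them slightly to a circular chain of open arcs. Since $\pi_n$ is onto, their preimages form a circular chain refining the given cover.

Suppose $S=X\cup Y$ for proper subcontinua $X,Y$. These are proper closed sets, so for all large $n$ there are points $u\in\Sigma_n\setminus\pi_n(X)$ and $w\in\Sigma_n\setminus\pi_n(Y)$. Take such an $n$ with $p_n\ge2$, and let $\varphi:\Sigma_{n+1}\to\Sigma_n$ be the covering. Then $\pi_{n+1}(Y)$ contains all $p_n$ points of $\varphi^{-1}(u)$. But it is connected and misses $\varphi^{-1}(w)$, so it lies in one of the arcs into which $\varphi^{-1}(w)$ cuts $\Sigma_{n+1}$. The map $\varphi$ is injective on each such arc, a contradiction. ∎

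It remains to find, for each $\kappa$, a $\Lambda$ for which $S$ is nonmetrizable and has exactly $\kappa$ orbits.

## 3. Two or more orbits

The *closed long ray* $[0,\omega_1]$ is the lexicographically ordered set $\omega_1\times[0,1)$ with a last point added. Joining it to its mirror image at $0$ gives the *closed long line* $[-\omega_1,\omega_1]$. Let $L=(-\omega_1,\omega_1)$.

Recall that every interval $[x,y]$ with $x<y$ in $L$ is order-isomorphic to $[0,1]$, and that every countable subset of $L$ lies in such an interval. Hence $L$ and its two open halves are locally metrizable and nonseparable, and their order automorphisms act transitively on them. Also, the points $\pm\omega_1$ have no countable local base.

Throughout, $W$ denotes the set of points of $S$ that have a metrizable neighbourhood. Every homeomorphism preserves $W$.

### The case $\kappa=2$

Take $\Lambda=[-\omega_1,\omega_1]$. Then $W=\widehat L$ and $S\setminus W=\widehat b$. By Lemma 1, these two sets are the orbits. Since $W\ne S$, the space $S$ is not metrizable.

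### The case $\kappa\ge3$

Let $\nu\ge1$ be the cardinal with $\nu+2=\kappa$, so that $\nu=\kappa$ when $\kappa$ is infinite. Take *vertices* $v_\alpha$, indexed and ordered by the ordinals $\alpha\le\nu$. For each $\alpha<\nu$, insert a copy $E_\alpha$ of $L$, called an *edge*, between $v_\alpha$ and $v_{\alpha+1}$. The resulting order $K$ is complete and dense.

Let $\Lambda$ be the real interval $[0,1]$ followed by $K$, with $1=v_0$. Thus $a=0$ and $b=v_\nu$. Call $J=(0,1)$ the *short edge*:
$$\Lambda:\qquad 0\quad J\quad\underbrace{v_0\quad E_0\quad v_1\quad E_1\quad v_2\quad\cdots\quad v_\nu}_{K}.$$

**Lemma 3.** *$S$ is not metrizable. Every homeomorphism $H$ of $S$ preserves $\widehat J$. For each $c\in C$ there are $d\in C$ and a monotone bijection $h:K\to K$, taking the set of vertices onto itself, such that $H\langle x,c\rangle=\langle h(x),d\rangle$ for all $x\in K$.*

*Proof.* The sets $\widehat J$ and $\widehat E_\alpha$ are open and locally metrizable. By (1), every other point of $S$ has the form $\langle v_\alpha,c\rangle$. Each vertex either has no countable local base in $K$ or is a limit of vertices that have none. So it has no metrizable neighbourhood in $K$. Since $K\times\{c\}$ is a subspace of $S$, we obtain
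$$W=\widehat J\cup\bigcup_{\alpha<\nu}\widehat E_\alpha\ne S.$$

As $C$ is totally disconnected, the components of $W$ are the sets $J\times\{c\}$ and $E_\alpha\times\{c\}$. Hence **$\widehat J$ is the union of the separable components of $W$**.

It follows that $H$ preserves $\widehat J$ and its complement $K\times C$. So $H$ permutes the components $K\times\{c\}$ of this complement. The induced homeomorphisms $h$ of $K$ are monotone, by the intermediate value theorem. They preserve the set of vertices because $H$ preserves $W$. ∎

Call the vertices and edges of $K$ its *cells*. By Lemmas 1 and 3, $\widehat J$ is an orbit, and $\widehat X$ lies in one orbit for each cell $X$. We only have to decide which cells share an orbit.

**Suppose $\kappa$ is infinite.** The only monotone bijection of an infinite well-ordered set onto itself is the identity. So every $h$ in Lemma 3 fixes all vertices, and hence preserves each cell. Different cells therefore give different orbits, and there are exactly $\kappa$ orbits.

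**Suppose $\kappa$ is finite.** The $2\nu+1$ cells form a row. Every $h$ in Lemma 3 either preserves each cell or reverses the row. So a cell can share an orbit only with its mirror image.

It does share one. Let $r$ be the left–right reflection of $K$, and define
$$R\langle t,c\rangle=\langle 1-t,\,-c\rangle\quad(t\in[0,1]),\qquad R\langle x,c\rangle=\langle r(x),\,-c-1\rangle\quad(x\in K).$$
At $1=v_0$ the two formulas give $\langle a,-c\rangle$ and $\langle b,-c-1\rangle$, which agree by (1). Both sides of (1) are sent to $\langle v_0,-c-1\rangle$. So $R$ is a well-defined continuous involution of $S$, and it takes $\widehat X$ to $\widehat{r(X)}$ for each cell $X$.

The cells thus give $\nu+1$ orbits. Together with $\widehat J$, this makes exactly $\nu+2=\kappa$ orbits.

## 4. One orbit

Let $\Lambda=[0,1]^\omega$ with the lexicographic order, a classical example (see Arens [1]). Its end points are $a=(0,0,\dots)$ and $b=(1,1,\dots)$. The order is dense, and it is complete because suprema can be found one coordinate at a time. The intervals between $(t,0,0,\dots)$ and $(t,1,1,\dots)$ give uncountably many disjoint nonempty open sets in the compact space $S$. So $S$ is not metrizable.

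Fix $x>a$ and put $s=\sum_n x_n\in(0,\infty]$. For $y<x$, let $n$ be the first index with $y_n\ne x_n$, so that $0\le y_n<x_n$. The map
$$y\longmapsto\big(x_0+\dots+x_{n-1}+y_n,\ (y_{n+1},y_{n+2},\dots)\big)$$
is an order isomorphism of $[a,x)$ onto the lexicographic product $[0,s)\times\Lambda$. The order type of this product does not depend on $s$. Hence $[a,x]\cong[a,b]=\Lambda$ for every $x>a$. Applying the order-reversing bijection $(x_n)\mapsto(1-x_n)$ gives $[x,b]\cong\Lambda$ for every $x<b$.

Given $x,y\in(a,b)$, join isomorphisms $[a,x]\to[a,y]$ and $[x,b]\to[y,b]$. The result is an order automorphism taking $x$ to $y$. By Lemma 1, $\widehat{(a,b)}$ lies in one orbit.

To reach the remaining points $\langle a,c\rangle$, fix $m\in(a,b)$ and an order isomorphism $f:[a,m]\to[m,b]$. Define
$$T\langle x,c\rangle=\langle f(x),c\rangle\quad(x\le m),\qquad T\langle x,c\rangle=\langle f^{-1}(x),c+1\rangle\quad(x\ge m).$$
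The formulas agree at $m$ by (1), and both sides of (1) are sent to $\langle m,c+1\rangle$. So $T$ is well defined and continuous. Its square is the homeomorphism $\langle x,c\rangle\mapsto\langle x,c+1\rangle$, so $T$ is a homeomorphism. Since $T\langle a,c\rangle=\langle m,c\rangle$, the space $S$ is homogeneous.

This completes the proof of the Theorem. ∎

## 5. Supplements

### 5.1. The number of examples

The following recovers the second result of [4]. The idea of coding a set by altering edges is theirs.

**Proposition 4.** *For each infinite $\kappa$ and each $\vec p$, there are $2^\kappa$ pairwise nonhomeomorphic $1/\kappa$-homogeneous spaces $S(\Lambda,\vec p)$ with $\Lambda$ of weight $\max(\kappa,\omega_1)$.*

*Proof.* For $A\subset\kappa$, build $\Lambda_A$ as in Section 3, but let $E_\alpha$ be a copy of $(-\omega_1,0)$ when $\alpha\in A$. This ordered continuum has a dense subset of size $\max(\kappa,\omega_1)$, and that many disjoint open intervals. This gives its weight.

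All the edges $E_\alpha$ are still nonseparable, and no $v_\alpha$ with $\alpha<\kappa$ has a countable local base. So the proof of Lemma 3 and the orbit count are unchanged.

That proof describes $W$ and $\widehat J$ in purely topological terms. It therefore also applies to a homeomorphism $S(\Lambda_A,\vec p)\to S(\Lambda_B,\vec p)$, and yields an order isomorphism between the $\alpha$th edges for every $\alpha<\kappa$. The $\alpha$th edge of $\Lambda_A$ has a countable cofinal subset exactly when $\alpha\in A$. Hence $A=B$. ∎

### 5.2. The conjecture of Boroński, Gruenhage and Kozlowski

For infinite $\kappa$, the example in [4] is the closed long ray $\Lambda$ of length $\omega_1\cdot\gamma$, where $\gamma=\omega^\kappa$ (ordinal operations). It consists of vertices $v_\alpha=\omega_1\cdot\alpha$ for $\alpha\le\gamma$, and edges $E_\alpha=(v_\alpha,v_{\alpha+1})\cong(0,\omega_1)$ for $\alpha<\gamma$. The following is the conjecture at the end of [4, Section 3]. Since $|\gamma|=\kappa$, it also reproves their orbit count for these spaces.

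**Proposition 5.** *The orbits of this $S(\Lambda,\vec p)$ are exactly the sets $\widehat v_\alpha$ and $\widehat E_\alpha$ for $\alpha<\gamma$.*

*Proof.* Each of these sets lies in one orbit by Lemma 1. Every $v_\alpha$ with $\alpha>0$ is the long end of an edge or a limit of such ends, and $\widehat v_0=\widehat v_\gamma$. So $W=\bigcup_\alpha\widehat E_\alpha$, as in Lemma 3.

We claim that every homeomorphism $H$ maps $\widehat b$ into itself. Otherwise some $H\langle b,c\rangle$ lies in an open set $(a,v_\delta)\times C$ with $\delta<\gamma$. By continuity and connectedness, $H$ maps some arc $[v_\beta,b]\times\{c\}$, with $0<\beta<\gamma$, into some $(a,v_\delta)\times\{d\}$. It does so monotonically, taking vertices to vertices.

This gives a strictly monotone map from the ordinal interval $[\beta,\gamma)$ into $\delta$. That interval has order type $\gamma$, because $\gamma$ is a power of $\omega$. The map cannot be decreasing, since $\gamma$ is infinite, and it cannot be increasing, since $\delta<\gamma$. This proves the claim.

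Applying the claim to $H$ and $H^{-1}$, we see that $H$ permutes the components $(a,b)\times\{c\}$ of $S\setminus\widehat b$. On each it induces a monotone bijection of the infinite well-ordered set $\{v_\alpha:0<\alpha<\gamma\}$, which must be the identity. So $H$ preserves every $\widehat v_\alpha$ and every $\widehat E_\alpha$. ∎

### 5.3. Doing without the short edge

For $\kappa\ge3$, the continuum of Section 3 contains one real interval besides its long lines. One can also require every edge to be long, as in [4]. Proposition 5 does this for infinite $\kappa$.

For finite $\kappa\ge4$, take $\nu=\kappa-3$ in Section 3, and replace $[0,1]$ by two closed long rays joined at their long ends in a point $u$. The set $W$ is again the part of $S$ over the edges. The two new edges are not countably compact, whereas $L$ is. Deleting from $S$ the components of $W$ that are not countably compact thus leaves the invariant set $(\{u\}\cup K)\times C$. Its components are points and copies of $K$.

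Define $R$ as before, using the reflection about $u$ in place of $t\mapsto1-t$. The cells of $K$ again give $\nu+1$ orbits. The point $u$ gives one more, and so does the pair of new edges, which $R$ exchanges. The total is $\kappa$.

For $\kappa=3$, essentially as in [4], lay closed long lines end to end in order type $\mathbb Z$ and add two end points. By Lemma 1 there are at most three orbits: over the edges, over the junctions, and over the end points. Points of the first kind lie in $W$. Points of the second kind have no countable local base. Points of the third kind have a countable local base but are limits of points of the second kind, so they lie outside $W$. Hence there are exactly three orbits.

### 5.4. Shape

The mapping torus also shortens the proof of the last result of [4]. Here we use the standard continuity theorem [9, Chapter I, §5]. It says that if $X$ is the limit of a directed inverse system of compact Hausdorff spaces $X_i$, and $P$ is a polyhedron, then the natural map $\varinjlim[X_i,P]\to[X,P]$ of homotopy sets is bijective.

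**Proposition 6.** *Every $S(\Lambda,\vec p)$ has the shape of the ordinary solenoid $S_0=S([0,1],\vec p)$.*

*Proof.* Let $G$ be the set of continuous nondecreasing surjections $\Lambda\to[0,1]$. Given $x<y$, take a Urysohn function $f$ equal to $0$ on $[a,x]$ and to $1$ on $[y,b]$. Then $z\mapsto\max_{w\le z}f(w)$ belongs to $G$ and separates $x$ from $y$. By averaging, some member of $G$ is injective on any prescribed finite set.

Write $g\preceq h$ if $g=u\circ h$ for a continuous $u:[0,1]\to[0,1]$. Such a $u$ is unique and fixes $0$ and $1$. This preorder is directed. Indeed, if $h=(g_1+g_2)/2$, then $|g_i(x)-g_i(y)|\le2|h(x)-h(y)|$, so $g_1,g_2\preceq h$.

We obtain an inverse system of copies of $S_0$ indexed by $G$, with bonding maps $\langle t,c\rangle\mapsto\langle u(t),c\rangle$. The maps $\langle x,c\rangle\mapsto\langle g(x),c\rangle$ from $S$ to $S_0$ are compatible and onto. They also separate points: for distinct $\langle x,c\rangle$ and $\langle y,d\rangle$ with $x,y<b$, take $g$ injective on $\{x,y,b\}$. By compactness, $S$ is the limit of this system.

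Every bonding map is homotopic to the identity, by linear interpolation between $u(t)$ and $t$. By the continuity theorem, each projection $S\to S_0$ induces a bijection $[S_0,P]\to[S,P]$ for every polyhedron $P$. It is therefore a shape equivalence. ∎

Classically, $S_0$ is the character group of $\mathbb Q(\vec p)=\bigcup_n k_n^{-1}\mathbb Z$, and its first Čech cohomology group is $\mathbb Q(\vec p)$. So, as in [4], $S(\Lambda,\vec p)$ and $S(\Lambda',\vec q)$ have the same shape exactly when $\mathbb Q(\vec p)\cong\mathbb Q(\vec q)$.
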